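# Identifiability of hidden Markov models is ∀ℝ-complete, and tensor rank is hard with three slices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of deciding whether a hidden Markov model (HMM) is identifiable among all HMMs with the same number of states. Global and local identifiability are both ∀ℝ-complete over every alphabet with at least two letters. For HMMs whose parameters are all positive, both problems are in P for two letters and ∀ℝ-complete for three or more. Every nonempty compact real algebraic set defined over ℚ occurs as the space of minimal HMMs of a three-letter process. The main tool is a universality theorem for tensors of format 3×r×r. It shows that their real rank is ∃ℝ-complete, answering a question of Koiran.

## 1. Introduction

An $n$-state HMM $(\pi,A,B)$ consists of a probability row vector $\pi$, a stochastic $n\times n$ transition matrix $A$, and a stochastic $n\times m$ emission matrix $B$. For a letter $y$, put $D_y=\operatorname{diag}(B_{1y},\dots,B_{ny})$ and $A_y=D_yA$. For a word $w$, let $A_w$ be the corresponding product. The *law* of the HMM is $P(w)=\pi A_w\mathbf 1$.

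The HMM is:

- *identifiable* if every $n$-state HMM with the same law arises from it by permuting states;
- *locally identifiable* if it is isolated among the $n$-state HMMs with that law;
- *positive* if all entries of $\pi,A,B$ are positive.

The class ∃ℝ consists of the problems that reduce in polynomial time to real solvability of polynomial equations. The class ∀ℝ consists of their complements and contains coNP.

### Previous results

**HMMs.** The identifiability problem goes back to Blackwell and Koopmans [BK]. Classical work gives sufficient conditions that hold generically [Pe, AMR] and a linear-algebraic description of when two given HMMs have the same law [IAK].

Zubia and Jansen [ZJ] placed identifiability in ∀∃ℝ and local identifiability in ∀ℝ. Their lower bounds require the input to restrict the competing models. They prove ∀ℝ-hardness when entries may be frozen or tied together, and coNP-hardness when entries may only be frozen (a *mask*). They leave open the hardness of local identifiability. They also leave open ∀ℝ-completeness for masks, which they call unexpected. I know of no earlier lower bound for the unrestricted problem.

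**Tensors.** Tensor rank is NP-hard [Hå], and it is equivalent to solving polynomial systems over the ground field [Sh1, SŠ]. These reductions use an unbounded number of slices. With two slices, the rank can be read from the Kronecker normal form [Gr, Ja]. Koiran [Ko, §7] notes that the complexity for a constant number of slices seems to be unknown, and asks whether three or four slices give NP-hardness. See [Sh4] for related questions.

### New results

**Theorem 1.** *Fix the alphabet size $m$. For HMMs with rational entries, identifiability and local identifiability both have the following complexity.*

| Input | $m=2$ | $m\ge3$ |
|---|---|---|
| positive HMM | in P | ∀ℝ-complete |
| arbitrary HMM | ∀ℝ-complete | ∀ℝ-complete |

*The hard instances are stationary, irreducible and aperiodic. Each is either identifiable or not even locally identifiable. Those for $m=2$ have deterministic emissions.*

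No restriction is placed on the competing models. The proof also shows that the mask problem of [ZJ] is ∀ℝ-complete (Corollary 6).

**Theorem 2.** *From a system of polynomial equations over ℚ with solution set $\mathcal V$, one can compute in polynomial time an integer $s$ and a rational tensor $T$ of format $3\times6s\times6s$ with the following property. Over every field $F\supseteq\mathbb Q$, the rank of $T$ is at least $7s$, and its unordered decompositions into $7s$ rank-one tensors are in bijection with $\mathcal V(F)$. The terms depend polynomially on the point of $\mathcal V(F)$.*

*Consequently, for tensors with three slices:*

1. *rank is NP-hard over every field of characteristic zero, and ∃ℝ-complete over ℝ;*
2. *it is ∀ℝ-complete to decide whether a given rational decomposition is the only real decomposition of at most that length.*

**Theorem 3.** *Let $\mathcal V(\mathbb R)$ be a nonempty compact algebraic set defined over ℚ. There is a stationary three-letter process with rational word probabilities whose HMMs with the minimum number of states are all positive and form, modulo permutations, a space homeomorphic to $\mathcal V(\mathbb R)$.*

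Sections 3–5 pass from equations to commuting matrices, then to tensors, then to positive HMMs. The link between three-slice tensors and commutators is due to Strassen [St]. We use the substitution method with adjoined slices, as in [Hå, Sh3], and the past–present–future tensor of an HMM, as in [AMR]. Section 6 treats binary HMMs with zero entries, and Section 7 proves the upper bounds.

## 2. Preliminaries

Given a polynomial system over ℚ, introduce a triple $(x_k,y_k,z_k)$ for each multiplication used to evaluate its monomials. Also introduce a triple $(\xi,\xi,\xi^2)$ for each original variable $\xi$. In polynomial time, this puts the system in the form

$$(x,y,z)\in\mathcal L,\qquad z_k=x_ky_k\quad(1\le k\le d),\tag{1}$$

where $\mathcal L$ is a rational affine subspace. The old and new solution sets correspond under mutually inverse polynomial maps, and we denote both by $\mathcal V$. If the original equations have no constant terms, then $\mathcal L$ is a linear subspace and the origins correspond.

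Deciding whether homogeneous quadratic equations have a nonzero real solution is ∃ℝ-complete [Sc; see also SŠ, §2.2]. Their solution set is a cone, so the following promise problem is ∀ℝ-hard.

**Gap problem.** Given (1) with $\mathcal L$ linear, accept if $\mathcal V(\mathbb R)=\{0\}$, and reject if $0$ is not isolated in $\mathcal V(\mathbb R)$.

For an HMM, define the forward vectors $\varphi_w=\pi A_w$ and the backward vectors $\psi_w=AA_w\mathbf 1$. For the empty word they are $\pi$ and $\mathbf 1$. For words $w,w'$ and a letter $y$,

$$P(wyw')=\sum_i\varphi_w(i)\,B_{iy}\,\psi_{w'}(i),\qquad \psi_{yw'}=AD_y\psi_{w'}.\tag{2}$$

We write $e_i$ for standard basis vectors.

## 3. Completing two matrices so that they commute

**Proposition 4.** *From (1) one can compute in polynomial time two rational $3s\times3s$ matrices $\mathbf X,\mathbf Y$, with their central $s\times s$ blocks left blank, such that the following holds over every field $F\supseteq\mathbb Q$.*

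*The completions satisfying $\mathbf{XY}=\mathbf{YX}$ are in bijection with $\mathcal V(F)$ and depend affinely on the point. In each such completion, both matrices are lower triangular with fixed rational diagonals, and the diagonal entries of $\mathbf X$ are distinct.*

**Proof.** *Step 1: one matrix equation.* We rewrite (1) as

$$(\Phi+\Delta)N=\Gamma.\tag{3}$$

Here $\Phi\in\mathbb Q^{q\times p}$ and $\Gamma\in\mathbb Q^{q\times2}$ are given, and $N\in F^{p\times2}$ is unknown. The matrix $\Delta$ has independent unknowns in positions $(j,j)$ for $j\le d'$, and zeros elsewhere.

Regard the rows of $N$ as unknown vectors in $F^2$. A row of (3) can impose an affine relation among these vectors, with rational scalar coefficients. It can also impose $v'=\delta v$, where $v,v'$ are affine expressions in the vectors and $\delta$ is a scalar unknown used nowhere else. To do so, introduce a new vector constrained to equal $v$. Then order the equations and vectors so that the $j$-th scalar occurs in equation $j$ and multiplies vector $j$.

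For each variable $\xi$ of (1), introduce vectors $\delta(1,0)$, $\delta'(0,1)$ and $\delta''(1,1)$, and require the first two to sum to the third. They are then $(\xi,0)$, $(0,\xi)$ and $(\xi,\xi)$ for a single value $\xi$. Impose the equations of $\mathcal L$ on the vectors $(\xi,0)$. Express $z_k=x_ky_k$ as

$$(y_k,0)+(0,z_k)=\delta\big((1,0)+(0,x_k)\big).$$

Every new unknown is forced to be an affine function of $(x,y,z)$. So the solutions of (3) correspond bijectively to $\mathcal V(F)$.

*Step 2: a commutator.* Put $s=2+p+q$ and $W=\Phi+\Delta$. Let

$$C_0=\operatorname{diag}(1,2),\qquad C_1=\operatorname{diag}(j+2)_{j\le p},\qquad C_2=\operatorname{diag}(p+2+2j)_{j\le q},$$

$$X=\begin{pmatrix}C_0&0&0\\N&C_1&0\\-\Gamma&C_2W-WC_1&C_2\end{pmatrix},\qquad
Y=\begin{pmatrix}0&0&0\\0&0&0\\0&W&I\end{pmatrix}.\tag{4}$$

The only possibly nonzero block of $YX-XY$ is the bottom left block, which equals $WN-\Gamma$. Thus $X$ and $Y$ commute exactly when (3) holds.

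*Step 3: forcing the shape (4).* Define diagonal $s\times s$ matrices $D,D'$, partitioned as in (4), as follows.

- The second block of $D$ and the first block of $D'$ are zero.
- For $j\le d'$, the $j$-th entry of the third block of $D$ and the $j$-th entry of the second block of $D'$ both equal $1/(p+j)$.
- All remaining diagonal entries of the two matrices are pairwise distinct negative integers.

Let $(X_0,Y_0)$ be (4) with $N=0$ and $\Delta=0$. Put $R=Y_0-DX_0$ and $R'=Y_0-X_0D'$. We claim that an arbitrary pair $(X,Y)$ has the shape (4) if and only if

$$Y-DX=R,\qquad Y-XD'=R'.\tag{5}$$

Indeed, (5) says that $Y-Y_0=D(X-X_0)=(X-X_0)D'$. The second equality says that $X-X_0$ is supported on the positions $(i,j)$ with $D_{ii}=D'_{jj}$. These are exactly the positions of the unknowns in (4). Since $(C_2\Delta-\Delta C_1)_{jj}=(p+j)\Delta_{jj}$, the first equality then gives exactly the matrix $Y$ of (4).

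*Step 4: expressing (5) by commutation.* We construct invertible rational matrices $G,H$ and diagonal rational matrices $\Lambda,M,\Lambda',M'$ satisfying

$$MG-\Lambda GD=GR,\qquad HM'-D'H\Lambda'=R'H.\tag{6}$$

The first equation asks that row $i$ of $G$ be a left eigenvector of the lower triangular matrix $R+\Lambda_{ii}D$, with eigenvalue $M_{ii}$. Set $M_{ii}=R_{ii}+\Lambda_{ii}D_{ii}$.

If $i$ is in the second block, row $i$ of both $R$ and $D$ vanishes, so $e_i^{\mathsf T}$ works for any $\Lambda_{ii}$. Otherwise $D_{ii}$ differs from every other diagonal entry of $D$. Then $M_{ii}$ is a simple eigenvalue for all but at most $s-1$ values of $\Lambda_{ii}$. Its left eigenvector can be taken with entry $1$ at $i$ and zeros after $i$.

This gives a unitriangular $G$. The same argument with columns gives $H$, because the first block columns of $R'$ and $D'$ vanish. Choose the entries of $\Lambda,\Lambda'$ greedily among integers of size $O(s)$, so that all $3s$ diagonal entries of $\Lambda',X_0,\Lambda$ are distinct.

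Solve $\Lambda\Xi-\Xi\Lambda'=G(D-D')H$ entrywise for $\Xi$, and set

$$\mathbf X=\begin{pmatrix}\Lambda'&0&0\\H&X&0\\0&G&\Lambda\end{pmatrix},\qquad
\mathbf Y=\begin{pmatrix}M'&0&0\\D'H&Y&0\\\Xi&GD&M\end{pmatrix},$$

with $X,Y$ blank. By (6), for arbitrary $X$ and $Y$,

$$\mathbf{XY}-\mathbf{YX}=\begin{pmatrix}0&0&0\\(R'+XD'-Y)H&XY-YX&0\\0&G(Y-DX-R)&0\end{pmatrix}.$$

This vanishes exactly when (5) holds and $XY=YX$. Steps 1–3 finish the proof. ∎

## 4. Proof of Theorem 2

We view a three-slice tensor as a matrix of linear forms in $\xi=(\xi_0,\xi_1,\xi_2)$. A rank-one tensor is then $\ell\,uv^{\mathsf T}$, where $\ell$ is a linear form and $u,v$ are constant vectors.

### The tensor

Let $L_0=\xi_0I+\xi_1\mathbf X+\xi_2\mathbf Y$, with the blanks of Proposition 4 set to zero. Let $J$ be the set of the $s$ central indices. We duplicate each central index by putting

$$\hat J=J\times\{1,2\},\qquad \Omega=(\{1,\dots,3s\}\setminus J)\sqcup\hat J.$$

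Let $E:F^{3s}\to F^\Omega$ copy coordinate $j\in J$ to both $(j,1)$ and $(j,2)$, and keep the other coordinates.

Choose $4s$ forms $a_i,b_i$ ($i\in\hat J$) of the shape $\xi_1+k\xi_2$, using each of $k=1,\dots,4s$ once. No two are proportional. Let $\mathbf a$ be the $\Omega\times\hat J$ matrix with $a_i$ at $(i,i)$ and zeros elsewhere. Let $\mathbf b$ be the $\hat J\times\Omega$ matrix with $b_i$ at $(i,i)$ and zeros elsewhere. Define the $6s\times6s$ matrix

$$T=\begin{pmatrix}EL_0E^{\mathsf T}&\mathbf a\\\mathbf b&0\end{pmatrix}.$$

**Observation.** *Let $L$ be a $3s\times3s$ matrix of linear forms with $\xi_0$-coefficient $I$. The equation*

$$E(L_0-L)E^{\mathsf T}=\mathbf a\alpha^{\mathsf T}+\beta\mathbf b\tag{7}$$

*has a solution $\alpha,\beta\in F^{\Omega\times\hat J}$ if and only if $L$ agrees with $L_0$ outside $J\times J$. The solution is then unique and linear in $L_0-L$.*

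To see this, note that entry $(i,j)$ of the right side is $a_i\alpha_{ji}+b_j\beta_{ij}$. The first summand is present only for $i\in\hat J$, and the second only for $j\in\hat J$. An entry of $L_0-L$ with no central index must therefore vanish. An entry with exactly one central index appears twice in (7). It is then a multiple of two nonproportional forms, so it also vanishes. For $i,j\in\hat J$, the forms $a_i,b_j$ are a basis of $\langle\xi_1,\xi_2\rangle$, so that entry of (7) has exactly one solution.

### From points to decompositions

A point of $\mathcal V(F)$ gives a commuting completion $L=\xi_0I+\xi_1\mathbf X+\xi_2\mathbf Y$. Since $\mathbf X$ has distinct rational eigenvalues,

$$L=\sum_{t=1}^{3s}\ell_t\,x_ty_t^{\mathsf T},\qquad \ell_t=L_{tt}.$$

Here $x_t,y_t$ are the right and left eigenvectors of $\mathbf X$ with $t$-th coordinate $1$. The vector $x_t$ vanishes before position $t$, and $y_t$ vanishes after it. By back substitution, both depend polynomially on the point. With $\alpha,\beta$ from (7),

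$$T=\sum_{t=1}^{3s}\ell_t\binom{Ex_t}{0}\binom{Ey_t}{0}^{\!\mathsf T}
+\sum_{i\in\hat J}a_i\binom{e_i}{0}\binom{\alpha e_i}{e_i}^{\!\mathsf T}
+\sum_{j\in\hat J}b_j\binom{\beta e_j}{e_j}\binom{e_j}{0}^{\!\mathsf T}.\tag{8}$$

This decomposition has $7s$ terms. Their linear forms are pairwise nonproportional and do not depend on the point. The terms involving $\xi_0$ determine $L$, so different points give different decompositions.

### There are no other decompositions

Suppose that

$$T=\sum_t\ell_t\binom{u_t}{u'_t}\binom{v_t}{v'_t}^{\!\mathsf T}$$

is any decomposition with at most $7s$ terms.

*Step 1: substitution.* The columns of $\mathbf a$ are linearly independent over $F$, so the $v'_t$ span $F^{\hat J}$. Choose a set $S_1$ of terms whose $v'_t$ form a basis. Define $\alpha$ by $\alpha v'_t=v_t$ for $t\in S_1$, and put $\tilde v_t=v_t-\alpha v'_t$ for all $t$.

Since the bottom right block of $T$ vanishes,

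$$\mathbf b=\sum_{t\notin S_1}\ell_tu'_t\tilde v_t^{\mathsf T}.$$

Hence there is a set $S_2$, disjoint from $S_1$, whose $u'_t$ form a basis. Define $\beta$ by $\beta u'_t=u_t$ for $t\in S_2$, and put $\tilde u_t=u_t-\beta u'_t$. Let $S_0$ be the set of remaining terms, so $|S_0|\le3s$. Then

$$\mathbf a=\sum_{t\notin S_2}\ell_t\tilde u_t{v'_t}^{\mathsf T},\qquad
EL_0E^{\mathsf T}-\mathbf a\alpha^{\mathsf T}-\beta\mathbf b=\sum_{t\in S_0}\ell_t\tilde u_t\tilde v_t^{\mathsf T}.\tag{9}$$

*Step 2: the terms in $S_0$.* The $\xi_0$-coefficient of the second equation is $EE^{\mathsf T}$, which has rank $3s$. So $|S_0|=3s$, which proves that $\operatorname{rank}T\ge7s$.

This coefficient is moreover a rank factorization of $EE^{\mathsf T}$. After rescaling, each $\ell_t$ with $t\in S_0$ therefore has $\xi_0$-coefficient $1$, and

$$\tilde u_t=Ex_t,\qquad \tilde v_t=Ey_t$$

for dual bases $(x_t),(y_t)$ of $F^{3s}$.

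The matrix $L=\sum_{t\in S_0}\ell_tx_ty_t^{\mathsf T}$ has commuting coefficients and satisfies (7). By the Observation it is a commuting completion, so it comes from a point of $\mathcal V(F)$. The matrices $x_ty_t^{\mathsf T}$ are the spectral projections of its $\mathbf X$.

*Step 3: the terms in $S_1$ and $S_2$.* Fix $k\in S_1$. Let $c$ be the vector dual to $v'_k$ with respect to the basis $(v'_t)_{t\in S_1}$. Multiplying the first equation of (9) by $c$ gives

$$\mathbf ac=\ell_k\tilde u_k+ELx,\qquad\text{where } x=\sum_{t\in S_0}(v'_t\cdot c)\,x_t.\tag{10}$$

Suppose $\ell_k$ involves $\xi_0$. Comparing $\xi_0$-coefficients shows that $\tilde u_k\in\operatorname{im}E$. The entries $(j,1)$ and $(j,2)$ of $\mathbf ac$ are then equal for every $j\in J$. As $a_{(j,1)}$ and $a_{(j,2)}$ are nonproportional, this forces $c=0$, a contradiction.

So $\ell_k$ does not involve $\xi_0$, and the $\xi_0$-coefficient of (10) gives $x=0$. This holds for every $k\in S_1$, so $v'_t=0$ for all $t\in S_0$. Also $\mathbf ac=\ell_k\tilde u_k$, which forces $c$ to have exactly one nonzero coordinate. After rescaling, we can therefore index $S_1$ by $i\in\hat J$ so that

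$$(\ell,\tilde u,v')=(a_i,e_i,e_i).$$

The transposed argument gives $u'_t=0$ on $S_0$. It also indexes $S_2$ by $j\in\hat J$ so that $(\ell,\tilde v,u')=(b_j,e_j,e_j)$.

Finally, entry $(j,i)$ of the zero block of $T$ reads $\lambda a_i+\mu b_j=0$. Here $\lambda$ is coordinate $j$ of $u'$ in term $i$ of $S_1$, and $\mu$ is coordinate $i$ of $v'$ in term $j$ of $S_2$. Hence $\lambda=\mu=0$. Thus $u'=0$ on $S_1$ and $v'=0$ on $S_2$, and the decomposition is (8).

### Consequences

We have shown that $\operatorname{rank}_FT\le7s$ if and only if $\mathcal V(F)\ne\emptyset$. Polynomial solvability is NP-hard over every field, and a rank bound is an existential statement. This proves assertion 1.

For assertion 2, apply the construction to the gap problem and output (8) at the point $0$. This proves hardness. For membership, a decomposition with two equal terms can be shortened, so it is rejected. Any other decomposition of length $n$ fails to be unique exactly when there exist $n$ tensors of rank at most one that have the same sum and omit one of the given terms. This is an existential condition. ∎

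## 5. From tensors to positive HMMs

**Proposition 5.** *Let $m\ge3$ and $n=7s$, and let $\mathcal K\subseteq\mathcal V(\mathbb R)$ be nonempty and compact. There is a law $P$ on $m$ letters, with rational values, that has the following properties.*

1. *For $\theta$ in a neighbourhood of $\mathcal K$ in $\mathcal V(\mathbb R)$, there is a positive stationary $n$-state HMM $\mathcal M(\theta)$ with law $P$, depending continuously on $\theta$. Its emission matrix is independent of $\theta$ and has distinct rows.*
2. *No HMM with fewer than $n$ states has law $P$.*
3. *The $n$-state HMMs with law $P$, modulo permutations, map injectively to $\mathcal V(\mathbb R)$. This map sends $\mathcal M(\theta)$ to $\theta$.*

*If $\mathcal K=\{0\}$, then $\mathcal M(0)$ is rational and computable in polynomial time.*

**Proof.** *Step 1: making the terms positive.* Put $r=6s$. For a small rational $\delta>0$, let $o=(1,\delta,0)$ and define $g,h\in\mathbb Q^r$ as follows. On a coordinate of $\Omega$ coming from the index $j\in\{1,\dots,3s\}$, their entries are $\delta^j$ and $\delta^{3s-j}$, respectively. On the last $2s$ coordinates, both have entries $1/\delta$.

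For small enough $\delta$, uniformly on $\mathcal K$, every term $\ell uv^{\mathsf T}$ of (8) has $\ell(o)>0$, $g\cdot u>0$ and $h\cdot v>0$. Indeed, for term $t$ of the first sum these three numbers are

$$1+O(\delta),\qquad \delta^t(c_t+O(\delta)),\qquad \delta^{3s-t}(c_t+O(\delta)),$$

where $c_t\in\{1,2\}$. For the other terms, $\ell(o)=\delta$, one inner product is a power of $\delta$, and the other is $1/\delta+O(1)$.

We record two further facts.

- $T(o)$ is invertible. Its determinant is $\pm\delta^{4s}\prod_{t\notin J}(L_0)_{tt}(o)$.
- Each of the vectors $T(\xi)h$ and $T(\xi)^{\mathsf T}g$ contains two nonproportional linear forms. Their last $2s$ entries are nonzero multiples of the $b_j$ and the $a_i$, respectively.

*Step 2: normalization.* Divide $T$ by $g^{\mathsf T}T(o)h>0$. Rescale the factors in (8) to obtain

$$T=\sum_{t=1}^n\pi_t\,\ell_t\,u_tv_t^{\mathsf T},\qquad \ell_t(o)=g\cdot u_t=h\cdot v_t=1.$$

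Then $\pi$ is a positive probability vector.

Make a rational change of basis in the space of the $u_t$: take $T(o)h$ as the first basis vector, followed by a basis of $g^\perp$. In the space of the $v_t$, take $T(o)^{\mathsf T}g$ followed by a basis of $h^\perp$. These changes do not depend on $\theta$. Now every $u_t$ and $v_t$ has first coordinate $1$, and

$$\sum_t\pi_tu_t=\sum_t\pi_tv_t=e_1.\tag{11}$$

Write

$$T(\xi)=\begin{pmatrix}\tau(\xi)&q(\xi)^{\mathsf T}\\p(\xi)&K(\xi)\end{pmatrix}.$$

By (11), $T(o)=\operatorname{diag}(1,K(o))$. The two facts above imply that none of $\det K$, $p$, $q$ vanishes identically. By a degree count, all three are nonzero at some $\xi^*\in\{0,\dots,r+1\}^3$. Call their values $K_*,p_*,q_*$.

Choose a rational basis in which neither the column $p_*$ nor the row $q_*^{\mathsf T}K_*^{-1}$ has a zero coordinate. At most $2r$ elementary basis changes suffice, each removing a zero and creating none. Let $Z$ act as $\operatorname{diag}(1,\dots,r-1)$ in that basis. For a small rational $\varepsilon>0$, put

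$$\Pi=\operatorname{diag}(1,\varepsilon K_*^{-1}Z).$$

*Step 3: the HMM.* Put $\xi^{(y)}=o/m+\varepsilon d_y$, where $d_1=(0,1,0)$, $d_2=(0,0,1)$, $d_3=-d_1-d_2$, and $d_y=0$ for $y>3$. These points sum to $o$ and span $\mathbb R^3$. Define $\mathcal M(\theta)$ by the vector $\pi$ above and

$$B_{ty}=\ell_t(\xi^{(y)}),\qquad A_{tt'}=(v_t^{\mathsf T}\Pi u_{t'})\,\pi_{t'}.$$

The rows of $B$ sum to $1$. They are distinct and independent of $\theta$, because the normalized forms $\ell_t$ are. By (11), $A\mathbf 1=\mathbf 1$ and $\pi A=\pi$. For small $\varepsilon$, all entries are positive on $\mathcal K$. All the inequalities used so far are strict, so they persist in a neighbourhood of $\mathcal K$.

Let $U$ have columns $\pi_tu_t$, and let $V$ have rows $v_t^{\mathsf T}\Pi$. Then

$$A=VU,\qquad \pi=e_1^{\mathsf T}U,\qquad U\mathbf 1=e_1,\qquad UD_yV=S_y:=T(\xi^{(y)})\Pi.$$

It follows that

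$$\varphi_w=e_1^{\mathsf T}S_wU,\qquad \psi_w=VS_we_1,\qquad P(w)=e_1^{\mathsf T}S_we_1.\tag{12}$$

In particular, $P$ is rational and independent of $\theta$.

*Step 4: the law determines the tensor.* The span of the matrices $S_y$ contains

$$T(\xi^*)\Pi=\begin{pmatrix}\tau(\xi^*)&\varepsilon q_*^{\mathsf T}K_*^{-1}Z\\p_*&\varepsilon Z\end{pmatrix}.$$

Hence the span of the vectors $S_we_1$ contains $e_1$ and all $(0,Z^kp_*)$. By the Vandermonde determinant, this span is $\mathbb R^r$. The same argument shows that the rows $e_1^{\mathsf T}S_w$ span $\mathbb R^r$. Therefore the three-way array

$$\mathcal H(w,y,w')=P(wyw')=(e_1^{\mathsf T}S_w)\,T(\xi^{(y)})\,(\Pi S_{w'}e_1)$$

is the image of $T$ under injective linear maps on its three factors.

We use a standard fact about a decomposition of minimum length. The products of any two of its three factors are linearly independent, since a dependence would allow a term to be removed. Consequently each remaining factor is a linear combination of fibres of the array.

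Applied to $\mathcal H$, this shows that all factors of a minimum decomposition lie in the images of the three injections. Thus $\mathcal H$ has rank $n$, and its $n$-term decompositions are exactly the images of those of $T$.

*Step 5: competing HMMs.* By (2), any HMM with law $P$ gives a decomposition of $\mathcal H$ with one term per state. This proves assertion 2. An $n$-state HMM with law $P$ thus determines a point of $\mathcal V(\mathbb R)$, by Theorem 2. For $\mathcal M(\theta)$, that point is $\theta$, by (12).

It remains to show that the terms determine the HMM. The normalizations $\sum_yB_{iy}=1$ and $\psi_\emptyset(i)=1$ fix the three factors of each term. This gives $B$, all $\psi_w$, and all $\varphi_w$, including $\pi$. By the independence noted in Step 4, the vectors $D_y\psi_{w'}$ span $\mathbb R^n$. The second identity in (2) then determines $A$. This proves assertion 3.

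When $\mathcal K=\{0\}$, the conditions on $\delta$, and then on $\varepsilon$, are strict univariate polynomial inequalities of polynomial size. They hold for all sufficiently small positive values, so polynomially many halvings find suitable values. All other steps are rational linear algebra. ∎

**Hardness in Theorem 1 for $m\ge3$.** Apply Proposition 5 to the gap problem, with $\mathcal K=\{0\}$. If $\mathcal V(\mathbb R)=\{0\}$, then $\mathcal M(0)$ is identifiable. Otherwise distinct HMMs $\mathcal M(\theta)$ with the same law converge to it, so it is not locally identifiable. ∎

**Proof of Theorem 3.** Take $\mathcal K=\mathcal V(\mathbb R)$. The map $\theta\mapsto\mathcal M(\theta)$ induces a continuous bijection from this compact space onto the Hausdorff space of minimal HMMs modulo permutations. It is therefore a homeomorphism. ∎

**Corollary 6.** *It is ∀ℝ-complete to decide whether an HMM is the only one with its law and its emission matrix. Hence identifiability up to equality with masks is ∀ℝ-complete.*

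**Proof.** All $\mathcal M(\theta)$ have the same $B$, and no nontrivial permutation preserves $B$. So the reduction above applies with $B$ frozen. Membership in ∀ℝ is [ZJ, §5.1]. ∎

**Remark.** The last appendix of [ZJ] quotes from [TNR] a criterion for identifiability up to permutation and scaling: linear independence of the rows $B_{i,*}\otimes A_{i,*}$. By Step 4, every $\mathcal M(\theta)$ satisfies this condition, including those that are not locally identifiable. So the condition does not imply identifiability as defined here.

## 6. Two letters, with zero entries allowed

Here hardness comes from nonnegative matrix factorization. Shitov [Sh2] proved universality for such factorizations, and [CKMSW] relates them to labelled Markov chains. We need the inner dimension to equal the rank, so we give a direct construction. Its last step adapts the idea behind the "sufficiently scattered" uniqueness condition [HSS].

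**Lemma 7.** *From an instance of the gap problem one can compute in polynomial time nonnegative rational matrices $W$ of size $p\times\kappa$ and $H$ of size $\kappa\times q$, both of rank $\kappa$, with $(WH)_{11},(WH)_{12}>0$, such that the set*

$$\mathcal S=\{S\in GL_\kappa(\mathbb R):WS\ge0,\ S^{-1}H\ge0\}$$

*has the following property. If $\mathcal V(\mathbb R)=\{0\}$, it contains only monomial matrices. Otherwise it contains nondiagonal matrices arbitrarily close to $I$.*

**Proof.** *Step 1: linear conditions on a matrix and its inverse.* Given subspaces $U_i,V_i$, call $S$ *admissible* if, for every $i$, column $i$ of $S-I$ lies in $U_i$ and row $i$ of $S^{-1}-I$ lies in $V_i$.

Use the indices $0$ and $a_k,b_k,c_k$ for $k\le d$. Put

$$U_0=\Big\{\sum_k\big(x_ke_{a_k}+z_ke_{b_k}+(y_k+z_k)e_{c_k}\big):(x,y,z)\in\mathcal L\Big\},\qquad U_{a_k}=\langle e_{b_k}+e_{c_k}\rangle,$$

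$$V_{a_k}=\langle e_0\rangle,\qquad V_{b_k}=\langle e_{a_k}\rangle,\qquad V_{c_k}=\langle e_0+e_{a_k}\rangle.$$

All other subspaces are zero.

Suppose $N=S-I$ satisfies the column conditions, with column $a_k$ equal to $t_k(e_{b_k}+e_{c_k})$. Then $S^{-1}-I=N^2-N$. Its rows $b_k$ and $c_k$ are

$$(t_kx_k-z_k)e_0-t_ke_{a_k}\qquad\text{and}\qquad(t_kx_k-z_k-y_k)e_0-t_ke_{a_k}.$$

So the row conditions say exactly that $t_k=y_k$ and $z_k=x_ky_k$. Admissible matrices thus correspond to points of $\mathcal V(\mathbb R)$, with $I$ corresponding to $0$.

Now double every index, and give both copies of $i$ the subspaces $U_i\otimes(1,-1)$ and $V_i\otimes(1,-1)$. Let $K$ be the orthogonal projection of $\mathbb R^2$ onto $\langle(1,-1)\rangle$.

If $\tilde S$ is admissible for the doubled system, then $\tilde S-I$ is fixed by left multiplication by $I\otimes K$. It is also fixed by right multiplication, since $\tilde S-I=-\tilde S(\tilde S^{-1}-I)$. Hence $\tilde S=I+N\otimes K$ for some $N$. Since $K^2=K$, such a matrix is admissible exactly when $I+N$ is.

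We now have $\kappa=6d+2$ indices and the same correspondence with $\mathcal V(\mathbb R)$. In addition, the doubled subspaces satisfy

$$U_i\perp V_i,\qquad U_i,V_i\subseteq\{e_i,\mathbf 1\}^\perp.$$

*Step 2: the matrices.* Put $\eta=1/(16\kappa^2)$ and $C=I+\eta\mathbf 1\mathbf 1^{\mathsf T}$. Let $R_i,R'_i$ be the orthogonal projections onto $U_i^\perp,V_i^\perp$. Write $u^{(i)}$ for the vector $u$ with coordinate $i$ set to zero.

The rows of $W$ are the rows of $C$, followed by the functionals

$$u\mapsto\mathbf 1\cdot u^{(i)}\pm\tfrac12(R_iu^{(i)})_j\qquad(i,j\le\kappa).\tag{13}$$

The columns of $H$ are defined in the same way, with $R'_i$ in place of $R_i$. Both matrices have rank $\kappa$, and the top left block of $WH$ is the positive matrix $C^2$.

The functional (13) vanishes on $e_i+U_i$, and it is at least $1/2$ at every other basis vector. Thus $W,H\ge0$, and every admissible matrix close enough to $I$ lies in $\mathcal S$. It remains to show that every $S\in\mathcal S$ becomes admissible after permuting and positively rescaling its columns.

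*Step 3: $S$ is nearly monomial.* The matrices $CS$ and $S^{-1}C$ are nonnegative. Their product $C^2$ has diagonal entries at least $1$ and other entries at most $3\eta$.

For each $i$, choose $t=t(i)$ with $(CS)_{it}(S^{-1}C)_{ti}\ge1/\kappa$. Then, for $j\ne i$,

$$(CS)_{jt}\le3\kappa\eta\,(CS)_{it},\qquad (S^{-1}C)_{tj}\le3\kappa\eta\,(S^{-1}C)_{ti}.$$

Since $3\kappa\eta<1$, the map $t$ is a bijection. Permute the columns of $S$ so that $t(i)=i$.

We have $C^{-1}=I-\eta'\mathbf 1\mathbf 1^{\mathsf T}$ with $0<\eta'<\eta$. So, after rescaling, column $i$ of $S$ is $e_i+u_i$ and row $i$ of $S^{-1}$ is $\omega_i(e_i+v_i)^{\mathsf T}$, where

$$\omega_i>0,\qquad u_i,v_i\perp e_i,\qquad \|u_i\|_\infty,\|v_i\|_\infty\le4\kappa\eta.$$

*Step 4: $S$ is admissible.* Put $\sigma_i=\mathbf 1\cdot u_i$ and $\tau_i=\mathbf 1\cdot v_i$. Nonnegativity of (13), and of its analogue for $H$, gives

$$\|R_iu_i\|_\infty\le2\sigma_i,\qquad\|R'_iv_i\|_\infty\le2\tau_i.$$

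Since $U_i\perp V_i$,

$$|u_i\cdot v_i|\le\|R_iu_i\|_2\|v_i\|_2+\|u_i\|_2\|R'_iv_i\|_2\le8\kappa^2\eta(\sigma_i+\tau_i)=\tfrac12(\sigma_i+\tau_i).$$

Summing the off-diagonal entries of $SS^{-1}=I$ now gives

$$0=\sum_i\omega_i(\sigma_i+\tau_i+\sigma_i\tau_i-u_i\cdot v_i)\ge\tfrac12\sum_i\omega_i(\sigma_i+\tau_i).$$

All $\sigma_i,\tau_i$ are nonnegative, so they all vanish. Hence $u_i\in U_i$ and $v_i\in V_i$. Finally, $1=(S^{-1}S)_{ii}=\omega_i(1+u_i\cdot v_i)=\omega_i$, so $S$ is admissible. ∎

### Hardness in Theorem 1 for $m=2$

*The HMM.* Rescale the factors in Lemma 7 so that $H$ is row-stochastic and $Q=WH$ has total mass $1/2$. Form the block diagonal matrices $\hat W=W\oplus(1/2)$ and $\hat H=H\oplus(1)$. Let $\rho_i>0$ be the total mass of rows $i,\dots,p+1$ of $\hat W$.

The states $\#_1,\#_2,h_1,\dots,h_{\kappa+1}$ emit $1$. The states $c_1,\dots,c_{p+1},d_1,\dots,d_{q+1}$ emit $0$. The transitions are:

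- $d_{q+1}\to\dots\to d_1\to\#_1\to\#_2\to c_1$, each with probability $1$;
- $c_i\to c_{i+1}$ with probability $\rho_{i+1}/\rho_i$, for $i\le p$;
- $c_i\to h_t$ with probability $\hat W_{it}/\rho_i$;
- $h_t\to d_j$ with probability $\hat H_{tj}$.

The chain is irreducible. It has cycles of lengths $5$ and $6$, so it is aperiodic. Start it in its stationary distribution.

The output is the stationary concatenation of independent blocks $11\,0^i\,1\,0^j$, drawn with probabilities $(\hat W\hat H)_{ij}$. So the law depends only on $Q$.

*The rejecting case.* Suppose $0$ is not isolated in $\mathcal V(\mathbb R)$. Lemma 7 gives nonnegative factorizations $(WS,S^{-1}H)$ of $Q$ with $S$ nondiagonal and tending to $I$. After normalization, they give HMMs with the same law that converge to ours. These differ from ours because $H$ has full row rank. So the HMM is not locally identifiable.

*The accepting case.* Suppose $\mathcal V(\mathbb R)=\{0\}$. Every factorization of $Q$ with inner dimension $\kappa$ has the form $(WS,S^{-1}H)$. So the nonnegative one is unique up to order and scaling.

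The states other than $h_1,\dots,h_\kappa$ form one cycle, which emits $Z=11\,0^{p+1}\,1\,0^{q+1}$. For each letter $y$, define a finite matrix $\mathcal H_y=(P(wyw'))_{w,w'}$ with the following rows and columns.

- For each occurrence of $y$ in the second copy of $Z$ in $ZZ11$, take the prefix before it as a row and the suffix after it as a column.
- For $y=1$, also take the rows $110^i$ ($1\le i\le p$) and the columns $0^j11$ ($1\le j\le q$).

The word $11$ is emitted only by $\#_1\#_2$. Also, $h_{\kappa+1}$ is the only state that follows $c_{p+1}$ or precedes $d_{q+1}$, and it has no other neighbours. Consequently, given that the current letter is $y$, each prefix and each suffix of the first kind identifies its cycle state.

By (2), we can write $\mathcal H_y=F_yG_y$, with the inner index running over the states that emit $y$. The matrices $F_0,G_0$ are diagonal with positive diagonals. The matrices $F_1,G_1$ are direct sums of such a diagonal matrix with $\pi(\#_1)W$ and with $H$, respectively. In particular, $F_y$ has full column rank, $G_y$ has full row rank, and $\operatorname{rank}\mathcal H_0+\operatorname{rank}\mathcal H_1$ equals the number $n$ of states.

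Now let $(\pi',A',B')$ be any $n$-state HMM with the same law. Suppose one of its states contributes positively, in (2), to an entry $P(wyw')$ of $\mathcal H_y$. If that state could also emit the other letter $\bar y$, then $P(w\bar yw')>0$. But both words begin and end with $11$, and the number of ones in any such word of positive probability is $2$ modulo $3$. So that state emits $y$ deterministically.

Thus disjoint sets of states contribute to $\mathcal H_0$ and $\mathcal H_1$. By the rank count, exactly $\operatorname{rank}\mathcal H_y$ states contribute to $\mathcal H_y$, and every state is accounted for.

Each nonnegative rank-one term of $\mathcal H_y$ lies within one diagonal block, and each block needs at least its rank in terms. Uniqueness for $Q$ therefore lets us relabel the states so that

$$B'=B,\qquad F'_y=F_y\Sigma_y,\qquad G'_y=\Sigma_y^{-1}G_y,$$

with $\Sigma_y$ diagonal.

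Apply (2) to the chosen prefixes and an arbitrary suffix $w'$. Since $F_y$ has full column rank, $\Sigma_y\psi'_{w'}=\psi_{w'}$ on the states emitting $y$. The empty suffix gives $\Sigma_y=I$, so all backward vectors agree. Since $G_y$ has full row rank, all forward vectors agree as well, and in particular $\pi'=\pi$. Finally, the vectors $D_y\psi_{w'}$ span $\mathbb R^n$, so (2) gives $A'=A$. The HMM is identifiable. ∎

## 7. Upper bounds

We use two results of Zubia and Jansen. Equality of the laws of two HMMs has a polynomial-size existential description in their entries [ZJ, §4]. Local identifiability is in ∀ℝ [ZJ, §7.2].

**Proposition 8.** *Identifiability is in ∀ℝ.*

**Proof.** Compute in polynomial time words $w_1,\dots,w_k$, of length less than $n$, such that the vectors $A_{w_j}\mathbf 1$ form a basis of the span of all $A_w\mathbf 1$ [Tz]. Call $\sigma(i)=((A_{w_j}\mathbf 1)_i)_{j\le k}$ the *signature* of state $i$.

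Suppose two states $i\ne i'$ have the same signature. Then all vectors $A_w\mathbf 1$ agree at $i$ and $i'$. By induction on word length, moving mass between positions $i$ and $i'$ in $\pi$, or in a row of $A$, preserves the law. If there is no such mass to move, state $i$ is never visited and its transition row can be changed freely. In both cases infinitely many HMMs share the law, so we reject.

Otherwise, quantify existentially over an HMM $(\pi',A',B')$ with the same law. Use auxiliary variables to compute its signatures $\sigma'$ for the same words. It is a permutation of the input exactly when both of the following hold:

- every $\sigma(i)$ equals some $\sigma'(j)$;
- whenever $\sigma(i)=\sigma'(j)$ and $\sigma(i')=\sigma'(j')$, we have $\pi_i=\pi'_j$, $B_{i,*}=B'_{j,*}$ and $A_{ii'}=A'_{jj'}$.

This condition is quantifier-free and has polynomial size. Negating it puts non-identifiability in ∃ℝ. ∎

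The remaining entry of the table comes from the following criterion. Its sufficiency is the classical spectral argument.

**Proposition 9.** *For a positive HMM on the letters $\{0,1\}$, identifiability and local identifiability are each equivalent to the conjunction of these conditions:*

1. *the vectors $A_w\mathbf 1$ span $\mathbb R^n$;*
2. *the diagonal entries of $D_1$ are distinct;*
3. *$A$ is invertible;*
4. *the vectors $\pi A_w$ span $\mathbb R^n$.*

**Proof.** Suppose all four hold. By conditions 1 and 4, $(\pi,(A_y),\mathbf 1)$ is a minimal linear representation of the law. Minimal linear representations of the same series are similar [BR]. So any $n$-state HMM with this law satisfies

$$\pi'=\pi S,\qquad A'_y=S^{-1}A_yS,\qquad S\mathbf 1=\mathbf 1$$

for some invertible $S$. Summing over $y$ gives $A'=S^{-1}AS$, and condition 3 then gives $D'_1=S^{-1}D_1S$. By condition 2, $S$ is monomial. Since $S\mathbf 1=\mathbf 1$, it is a permutation matrix. Thus the HMM is identifiable, and hence locally identifiable.

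Conversely, consider the first condition that fails. In each case we give a distinct HMM with the same law that tends to the input as $\varepsilon\to0$. Positivity of the input makes it a valid HMM for small $\varepsilon$.

1. Take a row $q\ne0$ annihilating all $A_w\mathbf 1$, and replace $\pi$ by $\pi+\varepsilon q$.

2. Suppose entries $i\ne j$ of $D_1$ agree. Then $S=I+\varepsilon e_i(e_j-e_i)^{\mathsf T}$ commutes with $D_1$ and fixes $\mathbf 1$. Use $(\pi S,S^{-1}AS,B)$. It differs from the input because $\pi_i>0$.

3. Take a row $q\ne0$ with $qA=0$, and put $\tilde D=D_1+\varepsilon q^{\mathsf T}q$. Then $\tilde DA=D_1A$. By condition 2, $\tilde D=SD'_1S^{-1}$ with $D'_1$ diagonal and $S$ close to $I$. Rescale the columns of $S$ so that $S\mathbf 1=\mathbf 1$. Use the initial vector $\pi S$, the transition matrix $S^{-1}AS$, and the emissions given by $D'_1$. This HMM differs from the input because $\operatorname{tr}D'_1\ne\operatorname{tr}D_1$.

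4. Here $n\ge2$. Take $z\ne0$ with $\pi A_wz=0$ for all $w$. Replace $A$ by $A+\varepsilon Az(e_1-e_2)^{\mathsf T}$, which differs from $A$ by condition 3. Since $\pi A_wD_yAz=0$, induction shows that every forward vector is unchanged. ∎

All four conditions can be checked in polynomial time, the first and last by [Tz]. This completes the proof of Theorem 1.
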